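\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Fcal}{\mathcal{F}}
\newcommand*{\Mcal}{\mathcal{M}}
\newcommand*{\Tcal}{\mathcal{T}}
\newcommand*{\Ucal}{\mathcal{U}}
\newcommand*{\Hscr}{\mathscr{H}}
\newcommand*{\Kscr}{\mathscr{K}}
\newcommand*{\Pscr}{\mathscr{P}}
\newcommand*{\Wscr}{\mathscr{W}}
\newcommand*{\leb}{\mathfrak{m}}
\newcommand*{\del}{\partial}
\newcommand*{\eps}{\varepsilon}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Proj}{P}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
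\newtheorem*{mainres}{Main result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[1D Euler systems with velocity-dependent forces]{Well-posedness of pressureless 1D Euler systems with velocity-dependent forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider pressureless Euler systems on the line in which the force depends nonlinearly on the velocity. For every force that is Lipschitz in position, velocity and phase-space distribution, and for all data of finite energy, we prove that exactly one distributional solution satisfies the one-sided Lipschitz condition and creates no energy at the initial time. This solution depends H\"older continuously on the data and is the limit of the sticky particle dynamics. For bounded data we deduce global well-posedness, past the formation of singularities, of the Euler $p$-alignment system for every $p\ge2$. The proof rests on the equivalence, observed by Carrillo and Galtung \cite{CG}, between Ole\u{\i}nik's E-condition and a normal cone condition for the monotone rearrangement. We use it to compare the velocities of two solutions particle by particle, with a logarithmic loss that cannot be removed entirely.
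\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem for the 1D pressureless Euler system
\begin{subequations}\label{eq:E}
\begin{align}
\del_t\rho+\del_x(\rho v)&=0,\label{eq:E:den}\\
\del_t(\rho v)+\del_x(\rho v^2)&=\rho\,\Fcal(x,v,\mu)-\frac{\alpha}{2}\,\rho\,(\sgn\ast\rho).\label{eq:E:mom}
\end{align}
\end{subequations}
Here $\mu(t)=(\mathrm{Id},v(t,\cdot))_\#\rho(t)$ is the joint distribution of position and velocity. The last term, with $\alpha\ge0$ and $\sgn(0)=0$, is an optional attractive Poisson force. Writing $\Pscr_q$ for the probability measures with finite $q$th moment, we take data
\begin{equation}\label{eq:init}
\rho_0\in\Pscr_2(\R),\qquad v_0\in L^2(\R,\rho_0).
\end{equation}
Our only assumption on $\Fcal\colon\R^2\times\Pscr_1(\R^2)\to\R$ is the Lipschitz condition
\begin{equation}\label{eq:Lip}
\abs{\Fcal(x,v,\mu)-\Fcal(y,w,\nu)}\le L\bigl(\abs{x-y}+\abs{v-w}+d_{\Wscr_1}(\mu,\nu)\bigr),
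\end{equation}
where $d_{\Wscr_1}$ is the Wasserstein distance for the $\ell^1$-norm on $\R^2$. For bounded data a local version of \eqref{eq:Lip} will suffice. The example we have foremost in mind is the \emph{$p$-alignment} force
\begin{equation}\label{eq:palign}
\Fcal(x,v,\mu)=\int_{\R^2}\phi(x-y)\abs{w-v}^{p-2}(w-v)\dee\mu(y,w),\qquad p\ge2,
\end{equation}
with a communication weight $\phi\ge0$. For $p=2$ this is the Cucker--Smale force. Nonlinear velocity couplings were studied for particles by Ha, Ha and Kim \cite{HHK}, and for the Euler system by Tadmor \cite{Tad} and by Black and Tan \cite{BT}.

Conditions such as \eqref{eq:Lip} are the standard ones for kinetic models, in which particles pass through one another \cite{CCR}. For \eqref{eq:E} the situation is different. Smooth solutions break down, mass concentrates, and weak solutions are not unique. One would like to single out the solution in which colliding particles stick together. The problem addressed here is whether this prescription defines a unique evolution when the force is nonlinear in the velocity.

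Without forces the answer is classical. Sticky solutions were constructed by E, Rykov and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}. Bouchut and James \cite{BJ} and Huang and Wang \cite{HW} proved uniqueness under a one-sided Lipschitz condition, and Natile and Savar\'e \cite{NS} described the evolution by projections onto the cone of monotone maps. See \cite{ST,HK} for recent work on uniqueness. Forces depending on the density were treated by Nguyen and Tudorascu \cite{NT} through a scalar conservation law, and by Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} through a differential inclusion. Carrillo and Galtung \cite{CG} proved that these two approaches agree, and included linear damping.

For linear alignment, $p=2$, the quantity $v+\Phi\ast\rho$ with $\Phi'=\phi$ is transported by the flow. It yields sharp thresholds for smooth solutions \cite{CCTT}. It also underlies the two works closest to ours: the theory of entropy solutions of Leslie and Tan \cite{LT}, extended to Poisson forces in \cite{LT2}, and the gradient flow formulation of Galtung \cite{Gal}. In other directions, nonautonomous systems are studied in \cite{DMN} and nonlinear velocity laws in \cite{CHT}.

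For $p>2$ no such transported quantity is known. The flocking results of \cite{Tad,BT} presuppose a global solution. Choi, Fabisiak and Peszek \cite{CFP} obtain weak solutions by compactness for strongly singular weights, which prevent collisions. As far as we know, uniqueness after mass concentration and convergence of the sticky particle approximation have been proved only for forces that are affine in the velocity. We establish both for every force satisfying \eqref{eq:Lip}.

\subsection{Main results}
We begin with an informal account of the argument. Let $X(t,\cdot)$ be the nondecreasing map that pushes Lebesgue measure on $(0,1)$ to $\rho(t)$, and let $V=\dot X$. As in \cite{BGSW,CG}, the force enters through the \emph{prescribed velocity} $U$, the initial velocity plus the time integral of the force. The known stability estimates bound the distance between two solutions $X_1,X_2$ by that between $U_1,U_2$. When the force depends on the velocity, however, $U_1-U_2$ is only controlled by
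\begin{equation}\label{eq:TVintro}
\int_0^t\abs{V_1(s,m)-V_2(s,m)}\dee s,
\end{equation}
which is the total variation in time of $X_1-X_2$. This quantity is not Lipschitz in the data even in the absence of forces, see Example \ref{exm:cascade}.

We estimate \eqref{eq:TVintro} by means of the key observation of \cite{CG}: the defect $U-V$ is normal to the cone of monotone maps precisely when the jumps of the distribution function of $\rho$ satisfy Ole\u{\i}nik's E-condition. The E-condition holds at every intermediate state of a shock. We may therefore test the shocks of one solution at states supplied by the other. This bounds $V_1-V_2$ by the relative speeds, in one solution, of pairs of particles that have already merged in the other. Such pairs are close together, and the one-sided Lipschitz condition keeps them from oscillating. Summing over the scales of mass costs one logarithm, which Osgood's argument can absorb. Table \ref{tab:corr} lists the ingredients.

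\begin{table}[ht]
\begin{tabular}{l|l|l}
Eulerian condition & Lagrangian form & Use in the estimate\\ \hline
Rankine--Hugoniot & $V=\Proj_XU$ & Equality at the ends of a cluster\\
Ole\u{\i}nik E-condition & $U-V\in N_X\Kscr$ & Inequality inside a cluster\\
One-sided Lipschitz bound & $\kappa X-V\in\Kscr$ & Variation in time of distances
\end{tabular}
\caption{The admissibility conditions and their roles.}\label{tab:corr}
\end{table}

\begin{mainres}
Under \eqref{eq:init} and \eqref{eq:Lip}, the system \eqref{eq:E} has a unique global solution that satisfies the one-sided Lipschitz condition and has no initial increase of energy. It is H\"older continuous in the data, and the sticky particle dynamics converges to it.
\end{mainres}

The precise statements are Theorems \ref{thm:stab} and \ref{thm:EU}. They have the following consequences.
\begin{itemize}
\item For every $p\ge2$ and every locally Lipschitz weight $\phi\ge0$, the $p$-alignment system is globally well posed for compactly supported densities and bounded velocities. The same holds with self-propulsion, nonlinear drag or Motsch--Tadmor normalization (Theorem \ref{thm:local}).
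\item Algebraic flocking for $2<p<3$ holds for all such data, whether or not mass concentrates (Corollary \ref{cor:flock}).
\end{itemize}

Section \ref{s:motivation} explains the difficulty at the level of particles. Sections \ref{s:lagr} and \ref{s:entropy} set up the Lagrangian and Eulerian notions of solution and show that they agree. The stability estimate is proved in Section \ref{s:stab}. Section \ref{s:particles} constructs solutions from particles, and Section \ref{s:examples} contains the applications.

\section{Motivation from particle dynamics}\label{s:motivation}
\subsection{Collisions and nonlinear forces}\label{ss:sticky}
Take particles with masses $m_i>0$ summing to one, positions $x_1<\dots<x_n$ and velocities $v_i$. While their positions are distinct, let them solve
\begin{equation}\label{eq:part}
\dot x_i=v_i,\qquad \dot v_i=\Fcal\Bigl(x_i,v_i,\sum_jm_j\delta_{(x_j,v_j)}\Bigr)-\frac\alpha2\sum_jm_j\sgn(x_i-x_j).
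\end{equation}
Particles that meet are replaced by one particle carrying their total mass and momentum. The last sum is constant between collisions, so \eqref{eq:part} is a Lipschitz system there. Since at most $n-1$ collisions occur, this \emph{sticky particle dynamics} is defined for all times.

Suppose for instance that $\Fcal=g(v)$. When two particles merge into one with velocity $\bar v$, the total force on them changes by
\[
(m_1+m_2)g(\bar v)-m_1g(v_1)-m_2g(v_2).
\]
This vanishes for affine $g$. Otherwise the later momentum of a cluster depends on the time of each collision that formed it. These dependences accumulate as the number of particles grows.

\subsection{A cascade of collisions}
The following example rules out a Lipschitz bound for \eqref{eq:TVintro}. We describe the particles by their position $X(t,m)$ as a function of the mass label $m\in(0,1)$.

\begin{exm}\label{exm:cascade}
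Let $\Fcal=0$ and $\alpha=0$. Let $r_k(m)$ be $-1$ or $1$ according as the $k$th binary digit of $m$ is $0$ or $1$. For times $1\ge t_1>\dots>t_n>0$ put
\[
X(t,m)=\sum_{k=1}^n2^{-k}(t_k-t)^+r_k(m).
\]
Each nonzero coefficient exceeds the sum of the later ones, so $X(t,\cdot)$ is nondecreasing. Just before $t_k$ there are $2^k$ particles in free flight, and at $t_k$ they merge in pairs with conservation of momentum. Thus $X$ is a sticky particle solution, with positions and velocities bounded by one.

Let $\eps=4^{-n}$, and let $X$ and $\tilde X$ correspond to $t_k=2^{-k}$ and $\tilde t_k=2^{-k}+2^k\eps$. Their initial velocities agree. The intervals $(t_k,\tilde t_k)$ are disjoint, and on the $k$th of them $\abs{V-\tilde V}=2^{-k}$. Hence
\[
\norm{X(0)-\tilde X(0)}_{L^2(0,1)}=\eps\sqrt n,\qquad \int_0^1\norm{V(t)-\tilde V(t)}_{L^1(0,1)}\dee t=\eps n.
\]
The ratio of these quantities is of order $\sqrt{\log(1/\eps)}$.
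\end{exm}

\section{Lagrangian solutions}\label{s:lagr}
We recall the framework of \cite{NS,BGSW,CG} and adapt it to \eqref{eq:E}.

\subsection{Monotone rearrangements and normal cones}
Let $\Omega=(0,1)$, with Lebesgue measure $\leb$. We write $\norm{\cdot}_q$ for the norm of $L^q(\Omega)$ and $\ip{\cdot}{\cdot}$ for the inner product of $L^2(\Omega)$. Let $\Kscr\subset L^2(\Omega)$ be the closed convex cone of nondecreasing functions, taken right-continuous. Every $\rho\in\Pscr_2(\R)$ equals $X_\#\leb$ for exactly one $X\in\Kscr$, and $d_{\Wscr_q}(\rho_1,\rho_2)=\norm{X_1-X_2}_q$ for $q=1,2$.

For $X\in\Kscr$, let $\Omega_X$ be the open set of points near which $X$ is constant. We call its components \emph{clusters}. They correspond to the atoms of $\rho$. The functions that are constant on each cluster form the closed subspace
\[
\Hscr_X=\{u\circ X\colon u\in L^2(\R,\rho)\}.
\]
The orthogonal projection $\Proj_X$ onto $\Hscr_X$ is the conditional expectation given $X$. It averages over each cluster and is the identity elsewhere. Since two nondecreasing functions have nonnegative covariance on an interval,
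\begin{equation}\label{eq:Cheb}
\ip{Z-\Proj_XZ}{Z'}\ge0\qquad\text{for all }Z,Z'\in\Kscr.
\end{equation}
The normal cone to $\Kscr$ at $X$ is
\begin{equation}\label{eq:normal}
N_X\Kscr=\{W\in L^2(\Omega)\colon\ip WX=0\text{ and }\ip WZ\le0\text{ for all }Z\in\Kscr\}.
\end{equation}
We use the following description from \cite[Theorem 3.9]{NS} and \cite[Lemma 2.3]{BGSW}.

\begin{lem}[Normal cone]\label{lem:NX}
Let $X\in\Kscr$, $W\in L^2(\Omega)$ and $\Xi(m)=\int_0^mW$. Then $W\in N_X\Kscr$ if and only if $\Xi\ge0$ on $[0,1]$ and $\Xi=0$ on $[0,1]\setminus\Omega_X$.
\end{lem}

In particular, an element of $N_X\Kscr$ vanishes a.e.\ outside $\Omega_X$ and is orthogonal to $\Hscr_X$. Moreover, $\Omega_X\subset\Omega_{X'}$ implies $N_X\Kscr\subset N_{X'}\Kscr$ and $\Hscr_{X'}\subset\Hscr_X$.

A cluster $(l,r)$ is a jump from $l$ to $r$ of the distribution function $M$ of $\rho$. The next statement, from \cite[Lemmas 5.1 and 5.2]{CG}, identifies the conditions in Lemma \ref{lem:NX} with the shock conditions for $\del_tM+\del_x\Ucal(M)=0$.

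\begin{lem}[Shock conditions]\label{lem:CG}
Let $X\in\Kscr$, $U\in L^2(\Omega)$ and $\Ucal(m)=\int_0^mU$. On a cluster $(l,r)$, the function $\Proj_XU$ equals the Rankine--Hugoniot speed $\sigma=(\Ucal(r)-\Ucal(l))/(r-l)$. Furthermore, $U-\Proj_XU\in N_X\Kscr$ if and only if every cluster satisfies the E-condition
\[
\frac{\Ucal(r)-\Ucal(k)}{r-k}\le\sigma\le\frac{\Ucal(k)-\Ucal(l)}{k-l},\qquad l<k<r.
\]
\end{lem}

\subsection{Sticky Lagrangian solutions}
Fix $T>0$. Given data \eqref{eq:init}, let $X^0\in\Kscr$ be the rearrangement of $\rho_0$ and let $V^0=v_0\circ X^0$. Consider a Lipschitz curve $X\colon[0,T]\to\Kscr$ with $X(0)=X^0$, and put $V=\dot X$. We abbreviate $\Hscr_t=\Hscr_{X(t)}$ and $\Proj_t=\Proj_{X(t)}$. At an interior point of differentiability, both $V(t)$ and $-V(t)$ are nondecreasing on each cluster, so $V(t)\in\Hscr_t$. Define
\begin{equation}\label{eq:U}
G=\Fcal\bigl(X,V,(X,V)_\#\leb\bigr)+A,\qquad U(t)=V^0+\int_0^tG(s)\dee s,\qquad W=U-V,
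\end{equation}
where $A(m)=-\alpha(m-\frac12)$. This function is nonincreasing. It represents the Poisson force, because $\Proj_XA=-\frac\alpha2(\sgn\ast\rho)\circ X$. Note that $G(t)-A\in\Hscr_t$ for a.e.\ $t$.

\begin{dfn}[Sticky Lagrangian solutions]
The curve $X$ is \emph{sticky} if $\Omega_{X(s)}\subset\Omega_{X(t)}$ whenever $0<s\le t\le T$. It is a \emph{Lagrangian solution} if $W(t)\in N_{X(t)}\Kscr$ for a.e.\ $t$.
\end{dfn}

A Lagrangian solution satisfies $V(t)=\Proj_tU(t)$ for a.e.\ $t$. For any curve with the latter property we have $\norm V_2\le\norm U_2$, while \eqref{eq:Lip} gives $\norm G_2\le C(1+\norm X_2+\norm V_2)$. Gr\"onwall's inequality then yields
\begin{equation}\label{eq:apriori}
\norm{X(t)}_2,\ \norm{V(t)}_2,\ \norm{U(t)}_2\le R\qquad\text{for a.e.\ }t\in[0,T].
\end{equation}
Here $R\ge1$ depends only on $T$, $L$, $\alpha$, $\abs{\Fcal(0,0,\delta_{(0,0)})}$ and a bound for $\norm{X^0}_2+\norm{V^0}_2$.

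\section{Entropy conditions}\label{s:entropy}
Our uniqueness class is formulated in Eulerian variables, and follows \cite{BJ,HW}.

\begin{dfn}[Admissible solutions]\label{dfn:adm}
Let $\rho\colon[0,T]\to\Pscr_2(\R)$ be narrowly continuous with $\rho(0)=\rho_0$, and let $v$ be a Borel function with $\int v^2\dee\rho(t)$ essentially bounded in $t$. The pair $(\rho,v)$ is an \emph{admissible solution} if it solves \eqref{eq:E} in distributions on $(0,T)\times\R$, and there are $c>0$ and a set $\Tcal\subset(0,T)$ of full measure such that:
\begin{enumerate}[label=(\roman*)]
\item for $t\in\Tcal$ we have $v(t,y)-v(t,x)\le\frac ct(y-x)$ for $\rho(t)\otimes\rho(t)$-a.e.\ $x<y$;
\item as $t\to0$ in $\Tcal$, we have $\rho v(t)\to\rho_0v_0$ in distributions and $\limsup\int v^2\dee\rho(t)\le\int v_0^2\dee\rho_0$.
\end{enumerate}
\end{dfn}

The next proposition lets us pass freely between the conditions of Table \ref{tab:corr}. Statements of this kind for $\Fcal=0$ can be found in \cite{NS,ST}. The two-point functional in Step 2 is in the spirit of Jabin and Rey \cite{JR}.

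\begin{prp}\label{prp:equiv}
Assume \eqref{eq:Lip}. For a Lipschitz curve $X\colon[0,T]\to\Kscr$ with $X(0)=X^0$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $X$ is sticky and $V(t)=\Proj_tU(t)$ for a.e.\ $t$;
\item $X$ is a sticky Lagrangian solution.
\end{enumerate}
The relations $\rho=X_\#\leb$ and $v\circ X=V$ put such curves in one-to-one correspondence with admissible solutions. Moreover, such curves satisfy
\begin{equation}\label{eq:OSL}
\kappa(t)X(t)-V(t)\in\Kscr\quad\text{for a.e.\ }t,\qquad\text{where }\kappa(t)=\frac1t+L+1.
\end{equation}
\end{prp}

\begin{proof}
We have already noted that (b) implies (a).

\emph{Step 1: an admissible solution satisfies (a).}
By \cite[Theorem 8.3.1]{AGS}, a narrowly continuous solution of \eqref{eq:E:den} with bounded kinetic energy is Lipschitz for $d_{\Wscr_2}$. Hence its rearrangement $X$ is a Lipschitz curve. For a.e.\ $t$, the function $V(t)-v(t,X(t))$ lies in $\Hscr_t$. By \eqref{eq:E:den} it is orthogonal to $\zeta'(X(t))$ for all $\zeta\in C_c^\infty(\R)$. These functions are dense in $\Hscr_t$, so $V=v\circ X$. Shrinking $\Tcal$, we may assume that this identity holds on $\Tcal$ and that $\Tcal$ consists of Lebesgue points of $V$.

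Let $\bar V$ be a weak limit point of $V(t)$ as $t\to0$ in $\Tcal$. By (ii), $\Proj_0\bar V=V^0$ and $\norm{\bar V}_2\le\norm{V^0}_2$. This forces $\bar V=V^0$, and (ii) then makes the convergence strong. Thus
\begin{equation}\label{eq:W0}
W(t)\to0\quad\text{in }L^2(\Omega)\text{ as }t\to0\text{ in }\Tcal.
\end{equation}
Condition (i) says that $-\frac{\dee}{\dee t}(t^{-c}X(t))\in\Kscr$. Integrating, we get
\begin{equation}\label{eq:flow}
0\le X(t,b)-X(t,a)\le(t/\tau)^c\bigl(X(\tau,b)-X(\tau,a)\bigr),\qquad a<b,\quad0<\tau\le t.
\end{equation}
So $X$ is sticky, and $X(t)$ is a $(t/\tau)^c$-Lipschitz function of $X(\tau)$.

For $\zeta\in C_c^\infty(\R)$, equation \eqref{eq:E:mom} and the definition of $U$ give
\begin{equation}\label{eq:weak}
\frac{\dee}{\dee t}\ip{\zeta(X)}V=\ip{\zeta'(X)V}V+\ip{\zeta(X)}G,\qquad
\frac{\dee}{\dee t}\ip{\zeta(X)}U=\ip{\zeta'(X)V}U+\ip{\zeta(X)}G.
\end{equation}
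Let $\tau<\tau'$ lie in $\Tcal$. By \eqref{eq:weak}, the function $\theta\mapsto\ip{\zeta(X(\theta))}{W(\theta)-W(\tau')}$ has derivative $\ip{\zeta'(X(\theta))V(\theta)}{W(\theta)-W(\tau')}$. Integrating over $(\tau,\tau')$ we find
\begin{equation}\label{eq:incr}
\abs{\ip{\zeta(X(\tau))}{W(\tau')-W(\tau)}}\le C\operatorname{Lip}(\zeta)\int_\tau^{\tau'}\norm{W(\theta)-W(\tau')}_2\dee\theta,
\end{equation}
where $C$ bounds $\norm V_2$. By approximation this holds for all bounded Lipschitz $\zeta$.

Now fix $t\in\Tcal$ and a bounded Lipschitz function $\varphi$, and put $h(\tau)=\ip{\varphi(X(t))}{W(\tau)}$. By \eqref{eq:flow}, $\varphi(X(t))=\zeta(X(\tau))$ for a bounded $\zeta$ with $\operatorname{Lip}(\zeta)\le(t/\tau)^c\operatorname{Lip}(\varphi)$. Hence, for a compact interval $I\subset(0,t)$, \eqref{eq:incr} gives
\[
\int_I\frac{\abs{h(\tau+\sigma)-h(\tau)}}\sigma\dee\tau\le C_I\sup_{0\le\sigma'\le\sigma}\int_I\norm{W(\tau+\sigma')-W(\tau+\sigma)}_2\dee\tau .
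\]
The right-hand side tends to zero with $\sigma$, by continuity of translations. So $h$ is a.e.\ constant on $(0,t)$, and the constant is zero by \eqref{eq:W0}. As $t$ is a Lebesgue point, $h(t)=0$. Therefore $W(t)\perp\Hscr_t$, that is, $V(t)=\Proj_tU(t)$.

\emph{Step 2: (a) implies \eqref{eq:OSL}.}
For $Z\in L^2(\Omega)$ write $[Z](a,b)=Z(b)-Z(a)$, and set $e=([V]-\kappa[X])^+$. On $\{a<b\}$ we have $[A]\le0\le[X]$, so \eqref{eq:Lip} gives
\begin{equation}\label{eq:Gdiff}
[G]\le L[X]+L\abs{[V]}\le(L+2L\kappa)[X]-L[V]+2Le.
\end{equation}
Fix $t$ with $V(t)=\Proj_tU(t)$. Let $\mathsf E$ be the conditional expectation on $\Omega^2$ given $(X(t,a),X(t,b))$, so that $\mathsf E[Z]=[\Proj_tZ]$. The set $S=\{X(t,a)<X(t,b)\}$ is measurable for this conditioning and is contained in $\{a<b\}$.

Put $d(s)=[\Proj_tX(s)]$ for $s\le t$. Stickiness gives $\Proj_tV(s)=\Proj_t\Proj_sU(s)=\Proj_tU(s)$, whence $d'=[\Proj_tU]$ and $d''=\mathsf E[G]$. On $S$ we have $d\ge0$, and \eqref{eq:Gdiff} yields
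\[
d''\le(L+2L\kappa)d-Ld'+2L\,\mathsf Ee.
\]
Let $w(s)=s\mathrm e^{(2L+1)s}$, so that $w'=(\kappa+L)w$. Since $L+L\kappa-\kappa^2-\kappa'=-(L+2)/s-1<0$, we obtain on $S$
\[
\bigl(w(d'-\kappa d)\bigr)'\le w\bigl((L+L\kappa-\kappa^2-\kappa')d+2L\,\mathsf Ee\bigr)\le2Lw\,\mathsf Ee.
\]
As $s\to0$, the quantity $w(d'-\kappa d)$ tends to $-d(0)\le0$. At $s=t$ it equals $w([V]-\kappa[X])$. Thus $w(t)e(t)\le2L\int_0^tw\,\mathsf Ee\dee s$ on $S$, while $e(t)=0$ a.e.\ on $\{a<b\}\setminus S$. The bounded function $y(s)=w(s)\iint_{a<b}e(s)$ therefore satisfies $y(t)\le2L\int_0^ty$ for a.e.\ $t$. Hence $y=0$, which is \eqref{eq:OSL}.

\emph{Step 3: (a) yields an admissible solution.}
Equation \eqref{eq:E:den} follows from the chain rule. Both $\zeta(X)$ and $\zeta'(X)V$ lie in $\Hscr_X$, so the second identity in \eqref{eq:weak} implies the first, which is \eqref{eq:E:mom}. Condition (i) holds with $c=1+(L+1)T$ by Step 2. Condition (ii) follows from $V(t)=\Proj_tU(t)$ and $U(t)\to V^0$. In particular \eqref{eq:W0} holds.

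\emph{Step 4: (a) implies (b).}
Fix $Z\in\Kscr$ and put $k(\tau)=\ip Z{W(\tau)}$. For a.e.\ $\tau<\tau'$, both $W(\tau)$ and $W(\tau')$ are orthogonal to $\Hscr_{\tau'}$, and $V(\tau')\in\Hscr_{\tau'}$. Hence
\[
k(\tau')-k(\tau)=\Bigl\langle Z-\Proj_{\tau'}Z,\;V(\tau)+\int_\tau^{\tau'}G\dee\theta\Bigr\rangle.
\]
By \eqref{eq:Cheb} and \eqref{eq:OSL}, the right-hand side does not decrease if we replace $V(\tau)$ by $\kappa(\tau)X(\tau)$ and $G$ by $G-A$. We may also subtract $\kappa(\tau)X(\tau')$, which lies in $\Hscr_{\tau'}$. The second factor then belongs to $\Hscr_\tau$ and has norm at most $C(1+\kappa(\tau))(\tau'-\tau)$. Consequently
\[
\frac{k(\tau')-k(\tau)}{\tau'-\tau}\le C(1+\kappa(\tau))\norm{\Proj_\tau Z-\Proj_{\tau'}Z}_2=C(1+\kappa(\tau))\bigl(\norm{\Proj_\tau Z}_2^2-\norm{\Proj_{\tau'}Z}_2^2\bigr)^{1/2}.
\]
The function $\tau\mapsto\norm{\Proj_\tau Z}_2$ is monotone, hence continuous a.e. Letting $\tau'-\tau\to0$ and using dominated convergence, we get $k'\le0$ in distributions. With \eqref{eq:W0}, this gives $\ip Z{W(t)}\le0$ at every Lebesgue point $t$ of $W$, for all $Z\in\Kscr$. Since also $\ip{X(t)}{W(t)}=0$ for a.e.\ $t$, \eqref{eq:normal} shows that $W(t)\in N_{X(t)}\Kscr$.
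\end{proof}

\section{Stability of solutions}\label{s:stab}
In this section $\delta Z=Z_1-Z_2$ denotes the difference of two quantities. We use the maximal function
\[
\Mcal Z(m)=\sup_{m\in I\subset[0,1]}\frac1{\abs I}\int_I\abs{Z(a)}\dee a,
\]
where $I$ ranges over closed intervals of positive length. It is bounded on $L^q(\Omega)$ for $q>1$, and $\abs Z\le\Mcal Z$ a.e. For $0<\eta\le\frac14$ we also set
\[
\omega_\eta Z(m)=\sup_{\substack{m\in I\subset[0,1]\\ I\subset[m-\eta,m+\eta]}}\frac1{\abs I}\int_I\abs{Z(a)-Z(m)}\dee a.
\]

\subsection{Comparing clusters through the E-condition}
The first lemmas concern a fixed time. Let $X_1,X_2\in\Kscr$. For $m\in\Omega$, let $[l_i,r_i]$ be the closure of the cluster of $X_i$ containing $m$, or the point $m$ if there is no such cluster. We work on the \emph{mixed} interval
\[
J=J(m)=[l_1,r_2],
\]
which contains $m$. Mixed intervals of this kind also underlie the max--min formula of isotonic regression \cite{RWD}.

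\begin{lem}[Mixed intervals]\label{lem:mixed}
Suppose $Y_i,Z_i\in L^2(\Omega)$ and $Y_i-Z_i\in N_{X_i}\Kscr$ for $i=1,2$. Then $\int_J\delta Z\le\int_J\delta Y$ for every $m$. Moreover, $\delta Z(m)=\delta Y(m)$ for a.e.\ $m$ such that $\abs J=0$.
\end{lem}

\begin{proof}
Let $\Xi_i$ be the primitive of $Y_i-Z_i$. By Lemma \ref{lem:NX}, $\Xi_1(l_1)=\Xi_2(r_2)=0$ and $\Xi_i\ge0$. Therefore
\[
\int_J(\delta Y-\delta Z)=\Xi_1(r_2)+\Xi_2(l_1)\ge0.
\]
If $\abs J=0$, then $m\notin\Omega_{X_1}\cup\Omega_{X_2}$, and $Y_i=Z_i$ a.e.\ outside this union.
\end{proof}

For $Y_i=U_i$ and $Z_i=V_i$, the inequalities $\Xi_1(r_2)\ge0$ and $\Xi_2(l_1)\ge0$ are the E-conditions of Lemma \ref{lem:CG}. Each is evaluated at an end state of a shock of the other solution.

\begin{lem}[Pointwise comparison]\label{lem:point}
Let $X_1,X_2\in\Kscr$.
\begin{enumerate}[label=(\roman*)]
\item If $Y_i-X_i\in N_{X_i}\Kscr$ for $i=1,2$, then $\abs{\delta X}\le\Mcal\delta Y$ a.e.
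\item If $V_i\in\Hscr_{X_i}$ and $U_i-V_i\in N_{X_i}\Kscr$ for $i=1,2$, then for a.e.\ $m$
\begin{equation}\label{eq:point}
\abs{\delta V(m)}\le\Mcal\delta U(m)+\omega_\eta V_1(m)+\omega_\eta V_2(m)+\int_{\{a\in\Omega\colon\abs{a-m}\ge\eta\}}\frac{\Gamma(a,m)}{\abs{a-m}}\dee a.
\end{equation}
Here $\Gamma(a,m)=\chi_1\abs{V_2(a)-V_2(m)}+\chi_2\abs{V_1(a)-V_1(m)}$, and $\chi_i$ is the indicator of the condition $X_i(a)=X_i(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The right-hand sides are symmetric in the two indices, so it suffices to bound $\delta X$ and $\delta V$ from above. The case $\abs J=0$ is covered by Lemma \ref{lem:mixed}, so assume $\abs J>0$.

(i) The function $X_1$ equals $X_1(m)$ on $(l_1,m)$ and is at least $X_1(m)$ on $(m,r_2)$. Likewise $X_2\le X_2(m)$ a.e.\ on $J$. Hence $\abs J\,\delta X(m)\le\int_J\delta X\le\int_J\delta Y$.

(ii) For a.e.\ $a\in(l_1,m)$ we have $\chi_1=1$ and $V_1(a)=V_1(m)$. For a.e.\ $a\in(m,r_2)$ we have $\chi_2=1$ and $V_2(a)=V_2(m)$. In both cases $\delta V(m)\le\delta V(a)+\Gamma(a,m)$. Averaging over $J$ and applying Lemma \ref{lem:mixed}, we get
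\[
\delta V(m)\le\frac1{\abs J}\int_J\delta U+\frac1{\abs J}\int_J\Gamma(a,m)\dee a.
\]
The part of the last term with $\abs{a-m}<\eta$ is at most $\omega_\eta V_1(m)+\omega_\eta V_2(m)$. On the remaining part we use $\abs J\ge\abs{a-m}$.
\end{proof}

The terms with $\omega_\eta$ will be controlled through \eqref{eq:OSL} and the following lemma.

\begin{lem}[Small scales]\label{lem:small}
There is an absolute constant $C$ such that $\norm{\omega_\eta Z}_{3/2}\le C\eta^{1/6}\norm Z_2$ for all $Z\in\Kscr$.
\end{lem}

\begin{proof}
Since $\omega_\eta Z\le\Mcal Z+\abs Z$, we have $\norm{\omega_\eta Z}_2\le C\norm Z_2$. So the integral of $\omega_\eta Z$ over $(0,\eta)\cup(1-\eta,1)$ is at most $C\eta^{1/2}\norm Z_2$. By monotonicity,
\[
\int_\eta^{1-\eta}\omega_\eta Z\le\int_\eta^{1-\eta}\bigl(Z(m+\eta)-Z(m-\eta)\bigr)\dee m=\int_{1-2\eta}^1Z-\int_0^{2\eta}Z\le C\eta^{1/2}\norm Z_2.
\]
We conclude with the inequality $\norm\cdot_{3/2}\le\norm\cdot_1^{1/3}\norm\cdot_2^{2/3}$.
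\end{proof}

\subsection{Stability theorem and proof}
We can now state the central estimate.

\begin{thm}[Stability]\label{thm:stab}
Assume \eqref{eq:Lip}. Let $X_1,X_2$ be sticky Lagrangian solutions on $[0,T]$ that both satisfy \eqref{eq:apriori}. Then
\begin{equation}\label{eq:stab}
\sup_{t\le T}\norm{\delta X(t)}_1+\int_0^T\norm{\delta V(t)}_1\dee t\le C\bigl(\norm{\delta X^0}_1+\norm{\delta V^0}_1\bigr)^\gamma.
\end{equation}
The exponent $\gamma\in(0,1)$ depends only on $L$ and $T$, and $C$ depends only on $L$, $T$ and $R$.
\end{thm}

Example \ref{exm:cascade} shows that \eqref{eq:stab} fails for $\gamma=1$. The last step of the proof is Osgood's argument, as in Yudovich's uniqueness theorem \cite{Yud}. The use of maximal functions to compare flows is inspired by Crippa and De Lellis \cite{CDL}.

\begin{proof}
Let $q=3/2$, and let $\eps$ be any positive number with $\eps\ge\norm{\delta X^0}_q+\norm{\delta V^0}_q$. Until the last paragraph, constants depend only on $L$ and $T$. We choose representatives such that $X_i(t,m)=X_i^0(m)+\int_0^tV_i(s,m)\dee s$ for a.e.\ $m$ and all $t$. Define the nondecreasing continuous functions
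\[
D(t)=\Bigl\lVert\int_0^t\abs{\delta V(s)}\dee s\Bigr\rVert_q,\qquad E(t)=\int_0^tD(s)\dee s.
\]

\emph{Step 1: prescribed velocities and positions.}
The Poisson terms cancel in $\delta G$, so \eqref{eq:Lip} gives
\[
\abs{\delta G}\le L\bigl(\abs{\delta X}+\abs{\delta V}+\norm{\delta X}_1+\norm{\delta V}_1\bigr).
\]
Since $\abs{\delta X(t)}\le\abs{\delta X^0}+\int_0^t\abs{\delta V}$ and $\int_0^t\norm{\delta V}_1\le D(t)$, it follows that
\begin{equation}\label{eq:dU}
\norm{\delta U(t)}_q\le C(\eps+D(t)).
\end{equation}
Let $Y_i(t)=X_i^0+\int_0^tU_i$. By stickiness, $W_i(s)\in N_{X_i(t)}\Kscr$ for a.e.\ $s<t$. Hence $Y_i(t)-X_i(t)=\int_0^tW_i\in N_{X_i(t)}\Kscr$, and Lemma \ref{lem:point}(i) yields
\begin{equation}\label{eq:B}
\abs{\delta X(t,m)}\le B(t,m)\coloneqq\Mcal\delta X^0(m)+\int_0^t\Mcal\delta U(s,m)\dee s.
\end{equation}
For a.e.\ $m$ both sides are continuous in $t$, so \eqref{eq:B} holds for all $t$ outside one null set of labels. The function $B$ is nondecreasing in $t$, and by \eqref{eq:dU}
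\begin{equation}\label{eq:Bnorm}
\norm{B(t)}_q\le C(\eps+E(t))\le C(\eps+tD(t)).
\end{equation}

\emph{Step 2: pairs that have merged in one solution.}
Let $0<\eta\le\frac14$, $\Lambda=\log(1/\eta)>1$ and $t\in(\eta,T]$. For a.e.\ pair $(a,m)$, the distances $d_i(s)=\abs{X_i(s,a)-X_i(s,m)}$ are absolutely continuous. They satisfy $\abs{d_i'}=\abs{V_i(s,a)-V_i(s,m)}$ and, by \eqref{eq:OSL}, $d_i'\le\kappa d_i$ for a.e.\ $s$. Thus $\abs{d_i'}\le2\kappa d_i-d_i'$.

The set of $s\in[\eta,t]$ with $d_1(s)=0$ is either empty or an interval $[\tau,t]$. On this interval,
\[
d_2(s)=\abs{\delta X(s,a)-\delta X(s,m)}\le B(s,a)+B(s,m).
\]
Therefore
\[
\int_\eta^t\chi_1\abs{d_2'}\dee s\le d_2(\tau)+2\int_\tau^t\kappa d_2\dee s\le\tilde B(a)+\tilde B(m),\qquad\text{where }\tilde B=B(t)+2\int_\eta^t\kappa(s)B(s)\dee s.
\]
Exchanging the two solutions and adding, we obtain
\begin{equation}\label{eq:Gamma}
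\int_\eta^t\Gamma(s,a,m)\dee s\le2\bigl(\tilde B(a)+\tilde B(m)\bigr).
\end{equation}
We have $\int_\eta^T\kappa\le C\Lambda$ and $s\kappa(s)\le C$. The two bounds in \eqref{eq:Bnorm} then give
\begin{equation}\label{eq:Btilde}
\norm{\tilde B}_q\le C(\Lambda\eps+E(t)).
\end{equation}

\emph{Step 3: a logarithmic inequality.}
We integrate \eqref{eq:point} in time over $(\eta,t)$ and take the $L^q$-norm in $m$. By \eqref{eq:dU}, the term $\Mcal\delta U$ contributes at most $C(\eps+E(t))$.

By \eqref{eq:OSL}, $V_i$ is the difference of the nondecreasing functions $\kappa X_i$ and $\kappa X_i-V_i$. Lemma \ref{lem:small} gives $\norm{\omega_\eta V_i(s)}_q\le CR\kappa(s)\eta^{1/6}$, so these terms contribute at most $CR\Lambda\eta^{1/6}$.

The kernel $1/\abs z$ has integral $2\Lambda$ over $\eta\le\abs z\le1$. By \eqref{eq:Gamma} and Young's inequality, the last term of \eqref{eq:point} contributes at most $8\Lambda\norm{\tilde B}_q$, which is bounded by \eqref{eq:Btilde}.

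Finally, the times $s\le\eta$ contribute at most $2R\eta$ to $D$. Altogether there is $C_1=C_1(L,T)$ such that
\begin{equation}\label{eq:log}
D(t)\le C_1\Lambda\bigl(E(t)+\Lambda\eps+R\eta^{1/6}\bigr)\qquad\text{for all }t\in[0,T]\text{ and }0<\eta\le\tfrac14.
\end{equation}

\emph{Step 4: conclusion.}
Put $z(t)=\sqrt\eps+E(t)/R$. As long as $z(t)\le\frac12$, we apply \eqref{eq:log} with $\eta=z(t)^6$. Then $\Lambda=6\log(1/z)\le3\log(1/\eps)$, so $\Lambda\eps\le3\sqrt\eps$. Using $R\ge1$ we get
\[
z'=\frac DR\le24\,C_1\,z\log\frac1z.
\]
Let $\beta=\frac12\mathrm e^{-24C_1T}$. If $\eps^\beta<\frac12$, integration shows that $z\le\eps^\beta$ on all of $[0,T]$. In that case
\[
D(T)\le24\,C_1R\,z(T)\log\frac1{z(T)}\le CR\,\eps^{\beta/2}.
\]
If $\eps^\beta\ge\frac12$, the same bound follows from $D(T)\le2RT$.

We now let $\eps$ decrease to $\norm{\delta X^0}_q+\norm{\delta V^0}_q$. By interpolation, this number is at most $CR^{2/3}(\norm{\delta X^0}_1+\norm{\delta V^0}_1)^{1/3}$. The left-hand side of \eqref{eq:stab} is at most $\norm{\delta X^0}_1+2D(T)$, and $\norm{\delta X^0}_1\le2R$. Hence \eqref{eq:stab} holds with $\gamma=\beta/6$.
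\end{proof}

\section{Particle dynamics and well-posedness}\label{s:particles}
We return to the particles of Section \ref{ss:sticky} and use them to construct solutions.

\subsection{Particles as Lagrangian solutions}
Divide $\Omega$ into consecutive intervals of lengths $m_1,\dots,m_n$. On the $i$th interval let $X(t,m)$ be the position of the particle that contains the $i$th initial particle. Then $X$ is a sticky Lipschitz curve in $\Kscr$. Between collisions \eqref{eq:part} reads $\dot V=\Proj_sG$, and at a collision $V(s+)=\Proj_sV(s-)$.

Fix a time $t$ at which no collision occurs. Since $\Proj_t\Proj_s=\Proj_t$ for $s\le t$, the function $s\mapsto\Proj_tV(s)$ is continuous on $[0,t]$ with derivative $\Proj_tG$. Hence $V(t)=\Proj_tU(t)$. By Proposition \ref{prp:equiv}, every sticky particle solution is a sticky Lagrangian solution and satisfies \eqref{eq:OSL}.

\subsection{Existence, uniqueness and the particle limit}
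For general data, let $X^{0,n}$ and $V^{0,n}$ be the averages of $X^0$ and $V^0$ over the $n$ equal subintervals of $\Omega$. They converge to $X^0$ and $V^0$ in $L^2(\Omega)$. If $X^{0,n}$ agrees on two adjacent subintervals, then $X^0$, and so $V^0$, is constant on their union. Thus these averages are the data of at most $n$ distinct particles.

\begin{thm}[Well-posedness]\label{thm:EU}
Assume \eqref{eq:init}, \eqref{eq:Lip} and $\alpha\ge0$. For every $T>0$, the system \eqref{eq:E} has exactly one admissible solution on $[0,T]$. Its rearrangement is the unique sticky Lagrangian solution with data $(X^0,V^0)$, and any two such solutions satisfy \eqref{eq:stab}.

Let $(\rho^n,\mu^n)$ be sticky particle solutions whose data $(X^{0,n},V^{0,n})$ are bounded in $L^2(\Omega)^2$. Then
\begin{equation}\label{eq:rate}
\sup_{t\le T}d_{\Wscr_1}(\rho^n(t),\rho(t))+\int_0^Td_{\Wscr_1}(\mu^n(t),\mu(t))\dee t\le C\bigl(\norm{X^{0,n}-X^0}_1+\norm{V^{0,n}-V^0}_1\bigr)^\gamma,
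\end{equation}
with $C$ independent of $n$.
\end{thm}

\begin{proof}
Uniqueness follows from Proposition \ref{prp:equiv} and Theorem \ref{thm:stab}.

For existence, let $X^n$ be the particle solutions starting from the averaged data. They satisfy \eqref{eq:apriori} with a common $R$. By Theorem \ref{thm:stab}, $X^n$ is Cauchy in $C([0,T];L^1(\Omega))$ and $V^n$ is Cauchy in $L^1((0,T)\times\Omega)$. The limit $X$ is an $R$-Lipschitz curve in $\Kscr$ with $X(0)=X^0$, and $V=\lim V^n$ is its derivative. By \eqref{eq:Lip}, $U^n$ converges in $C([0,T];L^1(\Omega))$ to the function $U$ given by \eqref{eq:U}.

Along a subsequence, for a.e.\ $t$, we have $V^n(t)\to V(t)$ and $W^n(t)\to W(t)$ in $L^1(\Omega)$ and weakly in $L^2(\Omega)$. Hence \eqref{eq:OSL} passes to the limit. It implies \eqref{eq:flow} with $c=1+(L+1)T$, so $X$ is sticky. For bounded continuous $\zeta$, the identity $\ip{\zeta(X^n(t))}{W^n(t)}=0$ also passes to the limit. Therefore $V(t)=\Proj_tU(t)$ for a.e.\ $t$, and Proposition \ref{prp:equiv} provides an admissible solution.

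Finally, \eqref{eq:rate} follows from \eqref{eq:stab}, because $d_{\Wscr_1}(\mu^n,\mu)\le\norm{X^n-X}_1+\norm{V^n-V}_1$.
\end{proof}

By uniqueness, the solutions for different $T$ extend one another and define a global solution. If $\rho_0$ has compact support and $V^0$ has bounded variation, the averaged data make the right-hand side of \eqref{eq:rate} at most $Cn^{-\gamma}$.

\section{Nonlinear alignment forces}\label{s:examples}
The force \eqref{eq:palign} is only locally Lipschitz, so we first localize Theorem \ref{thm:EU}.

\subsection{Locally Lipschitz forces}
Let $Q_r=[-r,r]^2$, and let $\Pscr(Q_r)$ be the set of probability measures on $Q_r$. Suppose that $\Fcal$ is defined for compactly supported $\mu$ and has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item For every $r$, \eqref{eq:Lip} holds on $Q_r\times\Pscr(Q_r)$ with a constant $L_r$.
\item There is $C_0\ge0$ such that $\pm\Fcal(x,\pm r,\mu)\le C_0(1+r)$ whenever $\abs x\le r$ and $\mu\in\Pscr(Q_r)$.
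\end{enumerate}
Call a solution on $[0,T]$ \emph{bounded} if there is $r$ such that $\mu(t)\in\Pscr(Q_r)$ for a.e.\ $t$.

\begin{thm}[Bounded data]\label{thm:local}
Assume (F1), (F2) and $\alpha\ge0$. Let $\rho_0$ have compact support and let $v_0\in L^\infty(\R,\rho_0)$. For every $T>0$, the system \eqref{eq:E} has exactly one bounded admissible solution on $[0,T]$. For data with $\mu(0)\in\Pscr(Q_{r_0})$, the estimates \eqref{eq:stab} and \eqref{eq:rate} hold with $C$ and $\gamma$ depending only on $\Fcal$, $\alpha$, $r_0$ and $T$.
\end{thm}

\begin{proof}
Let $\pi_r$ be the coordinatewise projection of $\R^2$ onto $Q_r$. The truncated force
\[
\Fcal_r(x,v,\mu)=\Fcal\bigl(\pi_r(x,v),(\pi_r)_\#\mu\bigr)
\]
satisfies \eqref{eq:Lip}. Two bounded solutions solve the same truncated problem for large $r$, so they coincide.

For existence, put $C_2=C_0+1+\alpha$ and choose $r>(1+r_0)\mathrm e^{C_2T}$. Consider a particle solution for $\Fcal_r$ with data in $Q_{r_0}$, and let $b(t)=\max_i\max\{\abs{x_i},\abs{v_i}\}$. Collisions do not increase $b$. Between collisions, as long as $b<r$, (F2) gives $b'\le C_2(1+b)$ a.e. Hence $b<r$ on $[0,T]$. The solution of the truncated problem is a limit of such particle solutions, so it stays in $Q_r$ and solves \eqref{eq:E}. The estimates are those for $\Fcal_r$.
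\end{proof}

\begin{exm}[$p$-alignment and other forces]
Let $p\ge2$ and let $\phi\ge0$ be locally Lipschitz. The integrand in \eqref{eq:palign} is locally Lipschitz in all four variables, which gives (F1). It is nonpositive for $v=r\ge w$ and nonnegative for $v=-r\le w$, which gives (F2) with $C_0=0$. So Theorem \ref{thm:local} applies to the $p$-alignment system, and no symmetry of $\phi$ is needed.

If $\phi>0$, both properties survive division by $\int\phi(x-y)\dee\mu(y,w)$, the normalization of Motsch and Tadmor \cite{MT}. They also hold for the following forces, and for sums of any of these:
\begin{itemize}
\item self-propulsion $(a-bv^2)v$ with $b\ge0$, as in \cite{DCBC};
\item quadratic drag $\abs{u(x)-v}(u(x)-v)$ with $u$ bounded and Lipschitz;
\item attraction and repulsion $-\Psi'\ast\rho$ with $\Psi'$ Lipschitz.
\end{itemize}
\end{exm}

\subsection{Flocking beyond singularities}
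The diameter inequalities used in \cite{HHK,BT} are compatible with sticky collisions. Their consequences therefore carry over to our solutions. We record one of them.

\begin{cor}[Flocking]\label{cor:flock}
Let $\alpha=0$ and $2<p<3$. Let $\Fcal$ be given by \eqref{eq:palign}, where $\phi$ is even, positive, locally Lipschitz, nonincreasing on $[0,\infty)$, and $\int_0^\infty\phi=\infty$. Let the data be as in Theorem \ref{thm:local}. Denote by $S_0$ the diameter of the support of $\rho_0$ and by $Z_0$ the essential oscillation of $v_0$, and define $\bar S$ by
\[
2^{2-p}\int_{S_0}^{\bar S}\phi=\frac{Z_0^{3-p}}{3-p}.
\]
Then the support of $\rho(t)$ has diameter at most $\bar S$ for all $t$. For a.e.\ $t>0$, the $\rho(t)$-essential oscillation of $v(t,\cdot)$ is at most $\bigl((p-2)2^{2-p}\phi(\bar S)\,t\bigr)^{-1/(p-2)}$.
\end{cor}

\begin{proof}
Consider the particle solutions with averaged data. Let $S(t)$ and $Z(t)$ be the diameters of their positions and velocities, so that $S(0)\le S_0$ and $Z(0)\le Z_0$. Collisions leave $S$ unchanged and do not increase $Z$. Between collisions $S'\le Z$ a.e. If $v_i$ and $v_j$ are the largest and the smallest velocity, convexity gives
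\[
Z'\le-\phi(S)\sum_km_k\bigl((v_i-v_k)^{p-1}+(v_k-v_j)^{p-1}\bigr)\le-2^{2-p}\phi(S)Z^{p-1}\quad\text{a.e.}
\]
Hence $Z^{3-p}/(3-p)+2^{2-p}\int_0^S\phi$ is nonincreasing, and so $S\le\bar S$. Integrating $Z'\le-2^{2-p}\phi(\bar S)Z^{p-1}$ gives the bound on $Z$. Both bounds pass to the limit by \eqref{eq:rate}.
\end{proof}

\begin{rem}[Scope of the method]
Stickiness enters Theorem \ref{thm:stab} in Steps 1 and 2 of its proof. The argument therefore does not cover the repulsive Poisson force $\alpha<0$, for which clusters of Lagrangian solutions can split \cite{BGSW,CG}. Nor does it cover sublinear alignment, $1<p<2$, or the weakly singular weights allowed for $p=2$ in \cite{LT,Gal}. We do not know the best exponent in \eqref{eq:stab}.
\end{rem}

\end{document}
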